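\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbf R}}
\def\dd{\mathrm d}
\newcommand{\D}{\mathbf{D}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Non-existence of weak solutions with no-slip walls]{Generic non-existence of entropy weak solutions to the viscous shallow water equations with no-slip boundary conditions}
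\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the theory of global weak solutions based on the Bresch--Desjardins (BD) entropy does not extend to the no-slip boundary condition. For the compressible Navier--Stokes equations with viscosity proportional to the density, in any smooth bounded planar domain, a residual set of data with finite energy and BD entropy admits no weak solution with bounded BD entropy satisfying the energy inequality, on any time interval. The cause is an instability of the wall: alternating shear and compression amplify short density waves attached to the boundary. This gives norm inflation for classical solutions, which we transfer to weak solutions by a relative energy estimate.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the compressible Navier--Stokes equations with degenerate viscosity in $(0,T)\times\Omega$, where $\Omega\subset\R^2$ is a smooth bounded domain,
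\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)=2\dive(\rho\D u),
\end{cases}
\end{equation}
together with the no-slip condition
\begin{equation}\label{eq:noslip}
\rho u=0\qquad\text{on }\partial\Omega.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $\D u$ its symmetric gradient, and $p(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$. The viscosity coefficient has been normalized by a change of the unit of time. For $\gamma=2$ these are the viscous shallow water equations. With $\Pi=p/(\gamma-1)$, the energy and the BD entropy are
\begin{equation*}
E(t)=\int_\Omega\frac12\rho|u|^2+\Pi(\rho)\,\dd x,\qquad
B(t)=\int_\Omega\frac12\rho|u+2\nabla\log\rho|^2+\Pi(\rho)\,\dd x.
\end{equation*}
Together they control $\|\nabla\sqrt\rho\|_{L^2}$. Smooth solutions with positive density satisfy
\begin{equation}\label{eq:BD}
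\frac{\dd B}{\dd t}+\int_\Omega\rho|\curl u|^2+\frac{2p'(\rho)}{\rho}|\nabla\rho|^2\,\dd x=2\int_{\partial\Omega}\curl u\;\partial_\tau\rho,
\end{equation}
where $\partial_\tau$ is the tangential derivative.

In the absence of a boundary, identity \eqref{eq:BD} is due to Bresch and Desjardins \cite{BD}, and the theory of weak solutions rests on it. The bound on $\nabla\sqrt\rho$ gives compactness of the density, and it also gives a meaning to $\rho\D u$ in the presence of vacuum. Weak stability was proved in \cite{MV}. Global existence on the torus or in the whole space, a problem posed by Lions \cite{L}, was obtained in \cite{VY,LX}; see also \cite{LV,BVY}.

For constant viscosities, the existence theory covers the no-slip condition \cite{L,FNP}. For \eqref{eq:NS}--\eqref{eq:noslip} the corresponding question has remained open, since the boundary integral in \eqref{eq:BD} has no sign. That integral is absent for one-dimensional and radial flows, which are treated in \cite{LLX,GJX}. In \cite{BDG}, and subsequently in \cite{CS}, it is removed by imposing a further boundary condition on the density. As the wall is characteristic for the continuity equation, such a condition is not part of the natural problem.

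We answer the question in the negative. The BD entropy of classical solutions cannot be bounded in terms of the initial energy and BD entropy, and for generic data the problem has no weak solution with bounded BD entropy, not even for a short time. There is no external force, and the data may be arbitrarily close to a state of rest. The closest negative result known to us concerns constant viscosities: by \cite{W}, a density jump meeting a no-slip wall prevents $\D u$ from belonging to $L^1_tL^\infty_x$. In that setting, however, weak solutions do exist.

The proof starts from the linear equation for a short density wave attached to the wall. The underlying flow acts on the wave through its shear rate and its compression rate at the boundary. We compute the effect of a small cycle of shear and compression, and find a mode that grows exponentially with the number of cycles. We then produce many such cycles by unforced flows depending only on the distance to the wall. These flows have large energy, but they can be placed in a small region of low density, which costs arbitrarily little because points have zero $H^1$ capacity in the plane. Combining a strongly deforming flow with a high frequency perturbation is the scheme used by Bourgain and Li \cite{BL} for the Euler equations.

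To pass from classical to weak solutions we need a weak-strong stability estimate. The one in \cite{BNV} relies on the BD structure and meets the same boundary integral. We use instead the ordinary relative energy \cite{FJN}. The boundary of the region where the weak solution is close to vacuum is treated as a crack, to which we apply the Korn inequality of \cite{CCS}.

Section \ref{sec:main} contains the definitions, the statements and the results quoted from the literature. The instability of the wall is established in Section \ref{sec:wall}. In Section \ref{sec:classical} we construct classical solutions which exhibit it. Section \ref{sec:rel} deals with the relative energy, and the argument is completed in Section \ref{sec:proof}.

\section{Definitions and main results}\label{sec:main}

We write $\|\cdot\|_q$ for the $L^q$ norm in space. Initial data are taken in the complete metric space
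\[
\X=\{(z,V)\in H^1(\Omega)\times L^4(\Omega;\R^2):\ z\ge0\},
\]
where $z$ stands for $\sqrt{\rho^0}$ and $V$ for $(\rho^0)^{1/4}u^0$. Accordingly we set $\rho^0=z^2$ and $\Lambda^0=\sqrt z\,V\in L^2(\Omega)$. Such data have finite energy and BD entropy. Moreover $\rho^0|u^0|^4\in L^1$, so they satisfy the additional integrability condition of \cite{MV,VY}.

As the velocity is not defined on the vacuum set, we follow \cite{LV} and use unknowns $\Lambda$ and $\St$ representing $\sqrt\rho\,u$ and $\sqrt\rho\,\D u$.

\begin{definition}\label{def:weak}
A triple $(\rho,\Lambda,\St)$, with $\rho\ge0$ and $\St$ symmetric, is an entropy weak solution of \eqref{eq:NS}--\eqref{eq:noslip} on $[0,T)$ with data $(z,V)\in\X$ if the following hold.
\begin{enumerate}[(i)]
\item Regularity:
\[
\sqrt\rho\in L^\infty(0,T;H^1(\Omega)),\quad\Lambda\in L^\infty(0,T;L^2(\Omega)),\quad\St\in L^2((0,T)\times\Omega).
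\]
\item Continuity equation: for all $\phi\in C^1_c([0,T)\times\overline\Omega)$,
\[
\int_\Omega\rho^0\phi(0)+\int_0^T\!\!\int_\Omega\rho\,\partial_t\phi+\sqrt\rho\,\Lambda\cdot\nabla\phi=0.
\]
\item Momentum equation: for all $\psi\in C^1_c([0,T)\times\Omega;\R^2)$,
\[
\int_\Omega z\Lambda^0\cdot\psi(0)+\int_0^T\!\!\int_\Omega\sqrt\rho\,\Lambda\cdot\partial_t\psi+\big(\Lambda\otimes\Lambda+p(\rho)\mathbf I-2\sqrt\rho\,\St\big):\nabla\psi=0.
\]
\item Strain tensor and boundary condition: for a.e.\ $t$ and all symmetric $\Psi\in C^1(\overline\Omega;\R^{2\times2})$,
\begin{equation}\label{eq:comp}
\int_\Omega\sqrt\rho\,\Lambda\cdot\dive\Psi+\big(\sqrt\rho\,\St+2\Lambda\otimes\nabla\sqrt\rho\big):\Psi=0.
\end{equation}
\item Energy inequality: for a.e.\ $t$,
\[
\int_\Omega\frac12|\Lambda(t)|^2+\Pi(\rho(t))+2\int_0^t\!\!\int_\Omega|\St|^2\le\int_\Omega\frac12|\Lambda^0|^2+\Pi(\rho^0).
\]
\end{enumerate}
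\end{definition}

Condition (iv) is the Leibniz rule for $\D(\rho u)$ together with \eqref{eq:noslip}. We do not require any BD entropy inequality, only that the entropy be bounded. The main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a smooth bounded domain, $a>0$ and $\gamma>1$. There is a dense $G_\delta$ subset of $\X$ such that, for data in this set and for every $T>0$, problem \eqref{eq:NS}--\eqref{eq:noslip} has no entropy weak solution on $[0,T)$.
\end{theorem}

Fix $\alpha=\frac14$. By a \emph{classical solution} on $[0,T]$ we mean a solution with $\rho>0$, $u\in C^{1+\alpha/2,2+\alpha}$ and $\rho,\nabla\rho\in C^{\alpha/2,\alpha}$ on $[0,T]\times\overline\Omega$. Theorem \ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:inflation}
Let $(z,V)\in\X$ and $\eps>0$. There are $\tau<\eps$ and a classical solution $(\rho,u)$ on $[0,\tau]$, with smooth data at distance less than $\eps$ from $(z,V)$ in $\X$, such that $\|\nabla\sqrt{\rho(\tau)}\|_2>1/\eps$.
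\end{theorem}

\begin{theorem}\label{thm:ws}
Let $(r,U)$ be a classical solution on $[0,T]$, and let $(\rho,\Lambda,\St)$ be an entropy weak solution on $[0,T)$ with $\|\nabla\sqrt{\rho(t)}\|_2\le M$ for a.e.\ $t$. Set $\Pi(\rho|r)=\Pi(\rho)-\Pi(r)-\Pi'(r)(\rho-r)$ and
\[
H(t)=\int_\Omega\frac12|\Lambda-\sqrt\rho\,U|^2+\Pi(\rho|r)\,\dd x,
\]
with $H(0)$ computed from the data. Then $H(t)\le CH(0)$ for a.e.\ $t$, where $C$ depends on the weak solution only through $M$.
\end{theorem}

Let us specify the scope of these statements.
\begin{enumerate}
\item For the smooth positive data of Theorem \ref{thm:inflation}, every entropy weak solution agrees with the classical one up to time $\tau$, by Theorem \ref{thm:ws}. Hence no selection of weak solutions can restore a BD estimate.
\item The set of data with $|\{z=0\}|<1/n$ is open and dense in $\X$ for each $n$. In Theorem \ref{thm:main} one may therefore also require $\rho^0>0$ a.e.
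\item The construction uses densities which come close to zero near the wall, as the periodic theory allows. We do not decide what happens for data with a fixed positive lower bound, and we do not exclude solutions in a class wider than that of Definition \ref{def:weak}.
\end{enumerate}

\subsection{Auxiliary results}
We assume throughout that $0\in\partial\Omega$, with inner normal $e_2$, and we set $\Omega_\ell=\ell^{-1}\Omega$ for $0<\ell\le1$. Let $L=\Delta+\nabla\dive$. We use the linear theory \cite{S,DHP} for $\partial_tv-Lv=f$ with $v=0$ on the boundary. If $v(0)=0$, then
\begin{equation}\label{eq:maxreg}
\|(\partial_tv,\nabla^2v)\|_{L^q(0,t;L^6)}\le C\|f\|_{L^q(0,t;L^6)},\qquad q=2,6,
\end{equation}
with $C$ independent of $t$. By scaling, the same constant serves for all $\Omega_\ell$. If $f\in C^{\alpha/2,\alpha}$, $v(0)\in C^{2+\alpha}$, and both $v(0)$ and $Lv(0)+f(0)$ vanish on the boundary, then $v\in C^{1+\alpha/2,2+\alpha}$ and the Schauder estimate holds, with a constant that is bounded for bounded $t$.

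We also need backward uniqueness on a half-line, without boundary conditions.

\begin{theorem}[\cite{ESS}]\label{thm:ESS}
Let $\zeta$ be smooth and bounded on $[t_0,t_1]\times[y_0,\infty)$, with $|\partial_t\zeta+\partial_y^2\zeta|\le C(|\zeta|+|\partial_y\zeta|)$ and $\zeta(t_0,\cdot)=0$. Then $\zeta=0$.
\end{theorem}

Finally, $GSBD^2$ denotes the space of generalized special functions of bounded deformation \cite{DM} whose approximate symmetric gradient $e(v)$ is in $L^2$ and whose jump set $J_v$ has finite length.

\begin{theorem}[\cite{CCS}]\label{thm:CCS}
Let $Q\subset\R^2$ be a disc. There is $C>0$ such that for each $v\in GSBD^2(Q)$ there are a set $\omega\subset Q$ and $\tilde v\in H^1(Q;\R^2)$ with
\[
\tilde v=v\ \text{ in }Q\setminus\omega,\qquad|\omega|\le C\,\mathcal H^1(J_v)^2,\qquad\|\D\tilde v\|_2\le C\|e(v)\|_2 .
\]
\end{theorem}

\section{Short waves along a flat wall}\label{sec:wall}

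\subsection{The wall problem}
Near the origin, a smooth flow obeying the no-slip condition is close to $x_2(b(t),c(t))$. Let $\pi(t)$ be the value of $p'(\rho)$ there. Perturb $\log\rho$ by $\sigma(t,kx_2)e^{ikx_1}$ and $u$ by $k^{-1}w(t,kx_2)e^{ikx_1}$. As $k\to\infty$ the linearized equations reduce to the following problem on the half-line $y>0$:
\begin{equation}\label{eq:wall}
\begin{cases}
\partial_t\sigma+iby\sigma+cy\,\partial_y\sigma+\dive_*w=0,\\
\dive_*(2\D_*w+\sigma\Sigma_*)=0,\qquad w|_{y=0}=0,
\end{cases}
\qquad
\Sigma_*=\begin{pmatrix}-\pi&b\\ b&2c-\pi\end{pmatrix}.
\end{equation}
The starred operators are formed with $\nabla_*=(i,\partial_y)$. This limit is justified in Subsection \ref{sec:hf}.

For $w\in H^1_0(\R_+;\mathbf C^2)$ one has $2\|\D_*w\|_2^2=\|w\|_{H^1}^2+\|\dive_*w\|_2^2$. Hence for $\sigma\in L^2(\R_+)$ the second equation has a unique solution $w\in H^1_0$. It is bilinear in $(\Sigma_*,\sigma)$, and $\|w\|_{H^1}\le C|\Sigma_*|\|\sigma\|_2$. Thus \eqref{eq:wall} is a transport equation perturbed by an operator bounded on $L^2$.

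By the method of characteristics and Duhamel's formula, for real $b,c,\pi\in L^1(t_1,t_2)$ and $\sigma(t_1)\in L^2$ there is a unique weak solution in $L^\infty(t_1,t_2;L^2)$. It is continuous in time with values in $L^2$, and we write it as $\sigma(t)=\cU(t,t_1)\sigma(t_1)$. The norm of $\cU$ on $L^2$ is at most $\exp(C\|(b,c,\pi)\|_{L^1})$.

\begin{definition}
Let $G>1$. The triple $(b,c,\pi)$ is $G$-amplifying on $[t_1,t_2]$ if $\|\cU(t_2,t_1)\sigma_0\|_2>G\|\sigma_0\|_{H^1}$ for some $\sigma_0\in H^1(\R_+)$.
\end{definition}

By density one can take $\sigma_0\in C_c^\infty([0,\infty))$.

\begin{lemma}\label{lem:open}
The $G$-amplifying triples form an open subset of $L^1(t_1,t_2;\R^3)$.
\end{lemma}

\begin{proof}
Let the coefficients converge in $L^1$, and fix $\sigma_0$. The solutions $\sigma_n$ are bounded in $L^\infty L^2$, and each weak-$*$ limit solves the limit problem. By uniqueness and the weak formulation, $\sigma_n(t_2)\rightharpoonup\sigma(t_2)$. Therefore $\liminf\|\sigma_n(t_2)\|_2\ge\|\sigma(t_2)\|_2$.
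\end{proof}

\subsection{Cycles of shear and compression}
For $\pi=0$ we write \eqref{eq:wall} as $\partial_t\sigma=(b\cB+c\cC)\sigma$.

\begin{lemma}\label{lem:K}
The operators $\cB$ and $\cC$ preserve the space of functions $P(y)e^{-y}$ with $P$ a polynomial. In this space the operator
\[
\cK=\tfrac12(\cC\cB-\cB\cC+\cB)
\]
has an eigenfunction whose eigenvalue has positive real part.
\end{lemma}

\begin{proof}
Let $\sigma=Pe^{-y}$. The system for $w$ has constant coefficients and characteristic roots $\pm1$, so its solution in $H^1_0$ is again a polynomial times $e^{-y}$. With $d=iw_1+w_2'$ the system reads
\[
w_1''-w_1+id+b\sigma'=0,\qquad w_2''-w_2+d'+ib\sigma+2c\sigma'=0 .
\]
Applying $\dive_*$ gives
\begin{equation}\label{eq:d1}
d''-d=-ib\sigma'-c\sigma''.
\end{equation}
The second equation can be rewritten as
\[
d-2d'-ib\sigma-2c\sigma'=(w_2-iw_1)'-(w_2-iw_1),
\]
so that $w(0)=0$ implies
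\begin{equation}\label{eq:d2}
\int_0^\infty(d-2d'-ib\sigma-2c\sigma')e^{-y}\,\dd y=0 .
\end{equation}
The relations \eqref{eq:d1} and \eqref{eq:d2} determine the decaying function $d$.

We identify $Pe^{-y}$ with $P$ and set $\langle P\rangle=\int_0^\infty Pe^{-2y}\dd y$, so that $\langle y^n\rangle=n!/2^{n+1}$. Then $\cB=-i\cB_0$, where
\begin{align*}
\cB_0P&=yP+F,& F''-2F'&=P-P',&\langle3F-2F'-P\rangle&=0,\\
\cC P&=y(P-P')-\tilde F,&\tilde F''-2\tilde F'&=-P+2P'-P'',&\langle3\tilde F-2\tilde F'+2P-2P'\rangle&=0 .
\end{align*}
Solving for the polynomials $F$ and $\tilde F$ we find
\begin{align*}
\cB_01&=\tfrac12y+\tfrac14,&\cC1&=\tfrac12y+\tfrac7{12},\\
\cB_0y&=\tfrac34y^2+\tfrac14y+\tfrac16,&\cC y&=\tfrac34y^2-\tfrac14y-\tfrac14,\\
\cB_0y^2&=\tfrac56y^3+\tfrac14y^2+\tfrac14y+\tfrac5{24},&\cC y^2&=\tfrac56y^3-\tfrac54y^2-\tfrac14y-\tfrac7{24}.
\end{align*}
Consequently
\begin{align*}
\cB_0\cC1&=\tfrac38y^2+\tfrac5{12}y+\tfrac{11}{48},&\cC\cB_01&=\tfrac38y^2+\tfrac1{48},\\
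\cB_0\cC y&=\tfrac58y^3+\tfrac5{96},&\cC\cB_0y&=\tfrac58y^3-\tfrac34y^2-\tfrac16y-\tfrac{53}{288}.
\end{align*}
Now $\cK=\frac i2\cK_0$ with $\cK_0=\cB_0\cC-\cC\cB_0-\cB_0$, and
\[
\cK_01=-\tfrac1{24}-\tfrac1{12}y,\qquad\cK_0y=\tfrac5{72}-\tfrac1{12}y .
\]
On the span of $1$ and $y$, the real operator $\cK_0$ has trace $-\frac18$ and determinant $\frac1{108}$. Since $\frac1{64}<\frac4{108}$, its eigenvalues are complex conjugate and not real. One of the corresponding eigenvalues of $\cK$ has positive real part.
\end{proof}

The operator $\cK$ governs the mean effect of a small cycle. The next proof is the classical averaging computation that produces Lie brackets, see \cite{KJ}.

\begin{lemma}\label{lem:cycles}
Let $G>1$. For all sufficiently small $\delta>0$ there are $1\le t_1<t_2$ such that
\[
b_\delta(t)=\frac\delta t\cos(\log t)\big(1+\delta\cos(\log t)\big),\quad c_\delta(t)=-\frac{\dd}{\dd t}\log\big(1+\delta\cos(\log t)\big),\quad\pi=0
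\]
is $G$-amplifying on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
In the variable $\vartheta=\log t$ the equation is $\partial_\vartheta\sigma=\mathcal A(\vartheta)\sigma$, with
\[
\mathcal A=\delta(\cos\vartheta\,\cB+\sin\vartheta\,\cC)+\delta^2(\cos^2\vartheta\,\cB-\sin\vartheta\cos\vartheta\,\cC)+O(\delta^3)\,\cC .
\]
Let $P_1=\sin\vartheta\,\cB-\cos\vartheta\,\cC$ and $\mathcal Q=P_1'P_1+\cos^2\vartheta\,\cB-\sin\vartheta\cos\vartheta\,\cC$. The mean of $\mathcal Q$ over a period is $\cK$, so there is a periodic $P_2$ with $P_2'=\mathcal Q-\cK$. Let $\cK\varphi=\mu\varphi$ with $\re\mu>0$, and set
\[
\sigma_\delta(\vartheta)=e^{\delta^2\mu\vartheta}\big(\varphi+\delta P_1\varphi+\delta^2P_2\varphi\big).
\]
Fix $n>0$ and let $\Theta=n/\delta^2$. The terms of order $\delta$ and $\delta^2$ cancel, and all the functions involved lie in a fixed finite dimensional space. Hence $\|\partial_\vartheta\sigma_\delta-\mathcal A\sigma_\delta\|_{H^1}\le C_n\delta^3$ on $[0,\Theta]$.

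Let $G_\delta$ be the supremum over $\vartheta\in[0,\Theta]$ of the norm of $\cU(e^\Theta,e^\vartheta)$ from $H^1$ to $L^2$. By Duhamel's formula,
\[
\|\sigma_\delta(\Theta)\|_2\le G_\delta\big(\|\sigma_\delta(0)\|_{H^1}+nC_n\delta\big).
\]
Therefore $\liminf_{\delta\to0}G_\delta\ge e^{n\re\mu}\|\varphi\|_2/\|\varphi\|_{H^1}$, which exceeds $G$ if $n$ is large.
\end{proof}

\subsection{Construction of planar flows}
We now realize these cycles by unforced flows. Let $\bar r(t,y)>0$ be even in $y$, and let $W=(W_1,W_2)(t,y)$ satisfy
\begin{equation}\label{eq:planar}
\partial_t\bar r=2\partial_y^2\bar r,\qquad W_2=-2\partial_y\log\bar r,\qquad\mathcal LW_1=0,\qquad W_1(t,0)=0,
\end{equation}
where $\mathcal L=\partial_t-\partial_y^2-3(\partial_y\log\bar r)\partial_y$. A direct computation shows that $(\bar r,W)$, with $y=x_2$, solves \eqref{eq:NS}--\eqref{eq:noslip} in the upper half-plane with $p=0$. For $W_1=0$ these are the quasi-solutions of \cite{H}. At the wall, $\partial_yW_2=-\partial_t\log\bar r$.

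\begin{lemma}\label{lem:planar}
Let $G>1$. There are $T>0$ and solutions $(\bar r^\kappa,W^\kappa)$, $\kappa\in[0,1]$, of \eqref{eq:planar} on $[0,T]\times[0,\infty)$ with the following properties.
\begin{enumerate}[(i)]
\item $\frac12\le\bar r^\kappa\le\frac32$, and $(\bar r^\kappa,W^\kappa)=(1,0)$ for $\kappa=0$.
\item $\log\bar r^\kappa$ and $W^\kappa$ are smooth in $(\kappa,t,y)$ and, with all their derivatives, decay faster than any power of $y$.
\item For $\kappa=1$, the triple $(\partial_yW_1,\partial_yW_2,0)|_{y=0}$ is $G$-amplifying on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solution of $\partial_tg=2\partial_y^2g$ on $\R$ with datum $|y|^{2i}$ satisfies $g(t,0)=\beta t^i$, where $\beta=8^i\,\Gamma(\frac12+i)/\Gamma(\frac12)\ne0$. Take $\delta\le|\beta|/2$ and $t_1,t_2$ as in Lemma \ref{lem:cycles}. Let $\bar r$ solve the first equation of \eqref{eq:planar} with datum
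\[
1+\delta\,\psi(|y|)\re\big(\beta^{-1}|y|^{2i}\big),\qquad\psi\in C_c^\infty((0,\infty);[0,1]).
\]
As $\psi\to1$ pointwise, $\bar r(t,0)\to1+\delta\cos(\log t)$ in $C^1([t_1,t_2])$. By Lemma \ref{lem:open} we can fix $\psi$ so that $(b_\delta,\partial_yW_2|_{y=0},0)$ is $G$-amplifying on $[t_1,t_2]$.

For $h\in L^2((0,t_2+1)\times\R_+)$, let $f_h$ solve $\mathcal Lf_h=h$ with zero initial and boundary values. We claim that the traces $\partial_yf_h(\cdot,0)$, with $h\in C_c^\infty((0,1)\times(0,\infty))$, are dense in $L^2(t_1,t_2)$.

Let $g$ be orthogonal to all of them. Since $h\mapsto f_h$ is bounded from $L^2L^2$ to $L^2H^2$, there is $\zeta\in L^2L^2$ such that
\[
\int_{t_1}^{t_2}g(t)\,\partial_yf_h(t,0)\,\dd t=\iint\zeta h\qquad\text{for all }h\in L^2L^2 .
\]
By assumption $\zeta=0$ for $t<1$, and by causality $\zeta=0$ for $t>t_2$. Taking $h=\mathcal L\phi$ with $\phi$ supported in the interior, we get $\mathcal L^*\zeta=0$. By interior regularity, $\zeta$ is smooth and bounded on $[\frac12,t_2+\frac12]\times[y_0,\infty)$ for each $y_0>0$. Theorem \ref{thm:ESS} gives $\zeta=0$. Taking $h=\mathcal L\phi$ with $\phi=y\phi_0(t)$ near $y=0$, where $\phi_0\in C_c^\infty(t_1,t_2)$ is arbitrary, we conclude that $g=0$.

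By the claim and Lemma \ref{lem:open}, there is $h\in C_c^\infty((0,1)\times(0,\infty))$ such that (iii) holds on $[t_1,t_2]$ with $W_1=f_h$. Set $\bar r^\kappa=1+\kappa(\bar r-1)$, and define $W^\kappa$ from $\bar r^\kappa$ and the source $\kappa h$ in the same way. The source vanishes for $t\ge1$. Property (ii) holds because $\bar r(0,\cdot)-1$ and $h$ are smooth and compactly supported, away from $y=0$. It remains to restrict to $[t_1,t_2]$ and shift time.
\end{proof}

\section{Classical solutions on expanding domains}\label{sec:classical}

The change of variables $(\rho,u)\mapsto(\rho(\ell^2t,\ell x),\ell u(\ell^2t,\ell x))$ preserves $\|\nabla\sqrt\rho\|_2$. For positive densities it turns \eqref{eq:NS}--\eqref{eq:noslip} into
\begin{equation}\label{eq:scaled}
\begin{cases}
D_t\log\rho+\dive u=0,\\
D_tu-Lu-(2\D u-p_\ell'(\rho))\nabla\log\rho=0,
\end{cases}
\quad\text{in }\Omega_\ell,\qquad u|_{\partial\Omega_\ell}=0,
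\end{equation}
where $D_t=\partial_t+u\cdot\nabla$ and $p_\ell=\ell^2p$. We proceed in three steps.
\begin{enumerate}[(i)]
\item We show that approximate solutions of \eqref{eq:scaled} are close to exact ones, uniformly in $\ell$.
\item We cut off the planar flow and attach it to given data.
\item We add a short wave and let its frequency tend to infinity.
\end{enumerate}

\subsection{Stability of approximate solutions}
Data $\rho^0\in C^{1+\alpha}$, $u^0\in C^{2+\alpha}$ on $\overline{\Omega_\ell}$, with $\rho^0>0$, are called \emph{compatible} if $u^0$ and
\[
g=Lu^0+(2\D u^0-p'_\ell(\rho^0))\nabla\log\rho^0
\]
vanish on the boundary. Smooth data with $u^0=0$ on the boundary become compatible after an arbitrarily small change of $u^0$ in $W^{2,6}$. Indeed, let $y$ be the distance to the boundary, $\mathbf n$ the inner normal, and $\chi\in C_c^\infty(\R;[0,1])$ equal to one near $0$. Add to $u^0$ the field $y^2\chi(y/h)\tilde g$, where $\tilde g$ is smooth and $2(\mathbf I+\mathbf n\otimes\mathbf n)\tilde g=-g$ on the boundary, and let $h\to0$.

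Local existence is classical, see for instance \cite{T}. We include the argument, as we need a specific continuation criterion.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item A classical solution of \eqref{eq:scaled} on $[0,t]$, $t\le T$, with $p_\ell'(\rho)\le K$ and $\|\nabla u\|_{L^2L^\infty}\le K$ satisfies
\[
\|(u,\nabla\log\rho)\|_{L^\infty L^6}+\|u\|_{L^2W^{2,6}}\le C(K,T)\big(\|u^0\|_{W^{2,6}}+\|\nabla\log\rho^0\|_6\big).
\]
\item Compatible data generate a classical solution, which can be continued as long as $\|\nabla u\|_{L^2(0,t;L^\infty)}$ remains bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\nabla\log\rho$. Then
\begin{equation}\label{eq:q}
\partial_tu-Lu=f:=-u\cdot\nabla u+(2\D u-p_\ell'(\rho))q,\qquad D_tq=-\nabla\dive u-(\nabla u)^Tq .
\end{equation}

(i) Let $Y=\|u\|_6+\|q\|_6$, so that $\|f\|_6\le C(1+\|\nabla u\|_\infty)Y$. By the equation for $q$,
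\[
Y(t)\le Y(0)+C\int_0^t\|(\partial_tu,\nabla^2u)\|_6+\|\nabla u\|_\infty Y .
\]
Applying \eqref{eq:maxreg} to $u-u^0$, we obtain
\[
Y(t)^2+\int_0^t\|\nabla^2u\|_6^2\le C\big(Y(0)^2+\|Lu^0\|_6^2\big)+C\int_0^t(1+\|\nabla u\|_\infty^2)Y^2,
\]
and Gronwall's lemma concludes the proof.

(ii) Here constants may depend on $\ell$. Denote by $|\cdot|_{\alpha,t}$ and $|\cdot|_{2+\alpha,t}$ the parabolic H\"older norms up to time $t$. If $|(u,\nabla u)|_{\alpha,t}\le K$ and $t\le T$, integration along characteristics gives
\begin{equation}\label{eq:qholder}
|(\log\rho,q)|_{\alpha,t}\le C(K,T)\Big(1+\|\log\rho^0\|_{C^{1+\alpha}}+\Big(\int_0^t|u|_{2+\alpha,s}^2\,\dd s\Big)^{1/2}\Big).
\end{equation}
Consider the fields $\tilde u$ with the prescribed initial and boundary values and with $|\tilde u|_{2+\alpha,t}\le A$. Solve the continuity equation with velocity $\tilde u$, form $\tilde f$ as in \eqref{eq:q}, and solve $\partial_tu-Lu=\tilde f$. If $t$ is small depending on $A$, interpolation and \eqref{eq:qholder} bound $|(\tilde u,\nabla\tilde u)|_{\alpha,t}$ and $|\tilde f|_{\alpha,t}$ independently of $A$. So, for large $A$, the Schauder estimate shows that $\tilde u\mapsto u$ preserves this set. The set is convex and compact in the uniform norm, and the map is continuous, hence it has a fixed point. The existence time depends only on $\|u^0\|_{C^{2+\alpha}}+\|\log\rho^0\|_{C^{1+\alpha}}$.

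Suppose now that $\|\nabla u\|_{L^2L^\infty}$ is bounded on a finite interval $[0,t_*)$. Then $\log\rho$ is bounded and (i) applies. Thus
\[
\|f\|_6\le C(1+\|\nabla u\|_\infty)\le C\big(1+\|u\|_{W^{2,6}}^{2/3}\big),
\]
and \eqref{eq:maxreg} bounds $(\partial_tu,\nabla^2u)$ in $L^6L^6$. By the parabolic Sobolev embedding and the continuity equation, $u$, $\nabla u$ and $\rho$ are bounded in $C^{\alpha/2,\alpha}$. The Schauder estimate then reads $|u|_{2+\alpha,t}\le C(1+|q|_{\alpha,t})$. With \eqref{eq:qholder} and Gronwall's lemma, this bounds the H\"older norms up to $t_*$, and the solution extends.
\end{proof}

In the next statement the error is measured only in $L^2$, and its derivatives may be large. For $r>0$ of class $C^1$, and $U$ of class $C^{1,2}$ vanishing on the boundary, let $e_0$ and $e_1$ be the left-hand sides of \eqref{eq:scaled} evaluated at $(r,U)$.

\begin{proposition}\label{prop:stab}
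Assume that on $[0,T]\times\Omega_\ell$
\[
|U|+|\nabla U|+|\nabla^2U|+|\nabla\log r|+p_\ell'(r)+|e_0|\le K .
\]
Let $(\rho^0,u^0)$ be compatible, let $s^0=\log(\rho^0/r(0))$ satisfy $|s^0|\le1$, and suppose that
\begin{align*}
\|s^0\|_2+\|u^0-U(0)\|_2+\|(e_0,e_1)\|_{L^2L^2}&\le\eta,\\
\|\nabla\log\rho^0\|_6+\|u^0\|_{W^{2,6}}+\|U\|_{L^2W^{2,6}}&\le N .
\end{align*}
There is $C=C(K,T)$, independent of $\ell$, such that if $\lambda:=(\eta^2N^3)^{1/5}\le1/C$, then there is a classical solution $(\rho,u)$ on $[0,T]$ with these data. Moreover $s=\log(\rho/r)$ and $v=u-U$ satisfy
\begin{gather*}
\|(s,v)\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}\le C\eta,\qquad\|v\|_{L^2W^{1,\infty}}\le C\lambda,\\
\|s\|_{L^\infty L^\infty}\le\|s^0\|_\infty+T\|e_0\|_{L^\infty L^\infty}+C\lambda .
\end{gather*}
\end{proposition}

\begin{proof}
We work on an interval on which the solution exists and $\|v\|_{L^2W^{1,\infty}}\le1$. Let $\theta=e^s=\rho/r$. The continuity equations give
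\begin{equation}\label{eq:s}
\begin{aligned}
D_ts+\dive v&=-v\cdot\nabla\log r-e_0,\\
\partial_t\theta+\dive(\theta u)&=\theta(\dive U-v\cdot\nabla\log r-e_0).
\end{aligned}
\end{equation}
In particular $|s|\le C$ and $p_\ell'(\rho)\le C$. Subtract the momentum equations and multiply by $\theta$. Since $\theta(Lu+2\D u\nabla s)=\dive(2\theta\D u)$ and $p_\ell(\rho)=\theta^\gamma p_\ell(r)$, we find
\begin{equation}\label{eq:v}
\begin{gathered}
\theta D_tv=\dive\mathbf T+g,\qquad|g|\le C(|s|+|v|+|\nabla v|+|e_1|),\\
\mathbf T=2\theta\D v+2(\theta-1)\D U-\tfrac1\gamma p_\ell'(r)(\theta^\gamma-1)\mathbf I .
\end{gathered}
\end{equation}
Multiply \eqref{eq:v} by $v$ and the first line of \eqref{eq:s} by $s$. Using $2\|\D v\|_2^2\ge\|\nabla v\|_2^2$, we get
\[
\frac{\dd}{\dd t}\int(\theta|v|^2+s^2)+\frac1C\|\nabla v\|_2^2\le C(1+\|v\|_{W^{1,\infty}})\int(\theta|v|^2+s^2)+C\|(e_0,e_1)\|_2^2 .
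\]
This proves the first estimate. By Lemma \ref{lem:local}(i), $\|v\|_{L^2W^{2,6}}\le CN$. The Gagliardo--Nirenberg inequality
\[
\|\phi\|_\infty\le C\|\phi\|_2^{2/5}\|\phi\|_{W^{1,6}}^{3/5}
\]
holds on $\Omega_\ell$ uniformly for $\ell\le1$. Applied to $v$ and $\nabla v$, it yields $\|v\|_{L^2W^{1,\infty}}\le C\lambda$, which is at most $\frac12$ for small $\lambda$. By Lemma \ref{lem:local}(ii), the solution and the estimates extend to $[0,T]$. The last estimate follows from \eqref{eq:s}.
\end{proof}

\subsection{Localization of the planar flow}
Near the origin we use boundary coordinates $(\xi,y)$ in $\Omega_\ell$, where $\xi$ is arclength and $y$ is the distance to the boundary. The associated frame $(\mathbf t,\mathbf n)$ equals the standard basis at the origin. The \emph{wall coefficients} of a classical solution $(r,U)$ are
\[
(b,c)(t)=\partial_yU(t,0),\qquad\pi(t)=p_\ell'(r(t,0)).
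\]

\begin{proposition}\label{prop:background}
Let $(z,V)\in\X$, $\eps>0$ and $G>1$. There are $\ell,T$ with $\ell^2T<\eps$, and a classical solution $(r,U)$ of \eqref{eq:scaled} on $[0,T]$ with smooth data, such that:
\begin{enumerate}[(i)]
\item in the original variables, its data are at distance less than $\eps$ from $(z,V)$;
\item its wall coefficients are $G$-amplifying on $[0,T]$, and $r(T,0)\ge\frac14r(0,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By density we may assume that $z\in C^\infty(\overline\Omega)$ is positive and that $V=\sqrt z\,u_*$ with $u_*\in C_c^\infty(\Omega)$. Choose $\zeta\in C_c^\infty(\R^2;[0,1])$, equal to one near the origin and vanishing near the support of $u_*$, and set
\[
z_\ell=(1-\zeta)z+\zeta\,(|x|^2+\ell)^2 .
\]
Since a point has zero capacity, $\|\zeta\|_{H^1}$ can be taken so small that $\|z_\ell-z\|_{H^1}<\eps/2$ for all $\ell\le1$. We fix such a $\zeta$. Then $z_\ell\le C$ and $|\nabla\log z_\ell|\le C\ell^{-1/2}$.

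On $\Omega_\ell$ define $\rho_\ell(x)=z_\ell(\ell x)^2$ and $u_\ell(x)=\ell u_*(\ell x)$. We have $|\nabla\log\rho_\ell|\le C\ell^{1/2}$, and $\Omega_\ell$ has area $C\ell^{-2}$. Hence $\nabla\log\rho_\ell\to0$ in $L^6\cap L^\infty$ and $u_\ell\to0$ in $W^{2,6}\cap W^{2,\infty}$, in the sense that the norms tend to zero. The residuals $e_0,e_1$ of the time-independent pair $(\rho_\ell,u_\ell)$ are $O(\ell^2)$, so they also tend to zero in $L^2\cap L^\infty$.

Take $T$ and $(\bar r^\kappa,W^\kappa)$ from Lemma \ref{lem:planar}. For $R\ge1$, and $\ell$ small depending on $R$, put $\kappa=\chi(\xi/R)$ and
\begin{align*}
\log\tilde r&=\log\rho_\ell+\chi(y/R)\log\bar r^\kappa(t,y),\\
\tilde U&=u_\ell+\chi(y/R)\big(W_1^\kappa(t,y)\,\mathbf t+W_2^\kappa(t,y)\,\mathbf n\big).
\end{align*}
The added terms are supported in $\{|\xi|+y\le CR\}$. Fix $R$ and let $\ell\to0$. On this set the boundary coordinates converge smoothly to Cartesian ones, so the residuals of $(\tilde r,\tilde U)$ converge uniformly to those of the added terms in the pressureless equations on the half-plane. By \eqref{eq:planar}, each term of the latter contains a $\xi$-derivative or is supported where $\chi(y/R)\ne1$. By Lemma \ref{lem:planar}(ii), they are bounded by $CR^{-1}(1+y)^{-1}$.

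Make the data of $(\tilde r,\tilde U)$ compatible, by a correction so small that it does not affect the bounds below. For $\ell\le\ell(R)$, the hypotheses of Proposition \ref{prop:stab} hold with $K$ independent of $R$ and
\[
\eta=CR^{-1/2},\qquad N=CR^{1/6},\qquad\eta^2N^3=CR^{-1/2}.
\]
For large $R$ we obtain a classical solution $(r,U)$ with
\[
\|\nabla(U-\tilde U)\|_{L^2L^\infty}\le CR^{-1/10},\qquad p_\ell'(r)\le C\ell^2.
\]
Its wall coefficients are therefore as close as we wish, in $L^1(0,T)$, to those of Lemma \ref{lem:planar}(iii). By Lemma \ref{lem:open} they are $G$-amplifying. Moreover $r(T,0)/r(0,0)=\exp(-\int_0^Tc)$, and the same ratio for the planar flow is at least $\frac13$. We fix $R$ so that (ii) holds for all small $\ell$.

In the original variables the added terms live in a region of diameter $O(\ell)$, where $z_\ell$ and $|\nabla z_\ell|$ are $O(\ell^2)$. They change $\sqrt{\rho^0}$ by $O(\ell^2)$ in $H^1$. The added velocity is $O(\ell^{-1})$, so it contributes $O(\ell^2)$ to $\int\rho^0|u^0|^4$. Taking $\ell$ small gives (i) and $\ell^2T<\eps$.
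\end{proof}

\subsection{The high frequency limit}\label{sec:hf}
In this subsection $\ell$ is fixed.

\begin{proposition}\label{prop:hf}
Let $(r,U)$ be a classical solution of \eqref{eq:scaled} on $[0,T]$ with smooth data. Let $\cU$ be the propagator of \eqref{eq:wall} for its wall coefficients, and let $\sigma_0\in C_c^\infty([0,\infty))$. For large $k$ there are classical solutions $(\rho_k,u_k)$ on $[0,T]$, with smooth data converging uniformly to those of $(r,U)$, such that
\begin{align}
\limsup_{k\to\infty}\big\|\nabla\sqrt{\rho_k(0)}-\nabla\sqrt{r(0)}\big\|_2&\le\sqrt{r(0,0)}\,\|\sigma_0\|_{H^1},\label{eq:hf0}\\
\liminf_{k\to\infty}\big\|\nabla\sqrt{\rho_k(T)}\big\|_2&\ge\tfrac12\sqrt{r(T,0)}\,\|\cU(T,0)\sigma_0\|_2 .\label{eq:hfT}
\end{align}
\end{proposition}

\begin{proof}
Fix a real $\chi_0\in C_c^\infty(\R)$ with $\int\chi_0^2=1$. For $\Phi\in C_c^\infty([0,\infty))$, possibly depending smoothly on $t\in[0,T]$, define
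\[
\Phi_k=k^{3/4}\chi_0(k^{1/2}\xi)\,\Phi(ky)\,e^{-ik\xi}.
\]
This function is supported in a box $\Omega^k=\{|\xi|\le Ck^{-1/2},\ y\le C/k\}$. It satisfies $\|\Phi_k\|_2\to\|\Phi\|_2$ and
\begin{equation}\label{eq:gradPhi}
k^{-1}\nabla\Phi_k-\big((-i\Phi)_k,(\partial_y\Phi)_k\big)\to0\quad\text{in }L^2 .
\end{equation}

\emph{Step 1: the solutions.} Let $\rho_k(0)=r(0)e^{s_k^0}$, where $s_k^0=2k^{-1}\re(\overline{\sigma_0})_k$. Let $u_k(0)$ be $U(0)$ plus a correction, of size at most $1/k$ in $W^{2,6}$, which makes the data compatible. We have
\[
\|s^0_k\|_\infty\le Ck^{-1/4},\quad\|s^0_k\|_2\le Ck^{-1},\quad\|\nabla s^0_k\|_6\le Ck^{1/2},
\]
and $\limsup\|\nabla s^0_k\|_2\le2\|\sigma_0\|_{H^1}$. This gives \eqref{eq:hf0}.

Proposition \ref{prop:stab} applies with $e_0=e_1=0$, $\eta=Ck^{-1}$ and $N=Ck^{1/2}$, since $\eta^2N^3=Ck^{-1/2}$. Writing $s=\log(\rho_k/r)$ and $v=u_k-U$, we obtain
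\begin{equation}\label{eq:bounds}
\|(s,v)\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}\le\frac Ck,\qquad\|s\|_{L^\infty L^\infty}+\|v\|_{L^2W^{1,\infty}}\to0 .
\end{equation}
As $v$ vanishes on the boundary, Poincar\'e's inequality in $y$ gives
\begin{equation}\label{eq:layer}
\|v\|_{L^2((0,T)\times\Omega^k)}\le Ck^{-2}.
\end{equation}

\emph{Step 2: the limit profiles.} By \eqref{eq:bounds} and \eqref{eq:layer}, there are $\sigma\in L^\infty(0,T;L^2(\R_+))$ and $w\in L^2_{loc}([0,T]\times[0,\infty))$ such that, along a subsequence and for all $\Phi$,
\[
k\iint s\,\Phi_k\to\iint\sigma\Phi,\qquad k^2\iint v\,\Phi_k\to\iint w\Phi .
\]
Integrating by parts and using \eqref{eq:gradPhi},
\[
k\iint\partial_1v\,\Phi_k\to\iint iw\Phi,\qquad k\iint\partial_2v\,\Phi_k\to-\iint w\,\partial_y\Phi .
\]
By \eqref{eq:bounds}, both limits are bounded by $C\|\Phi\|_{L^2L^2}$, also when $\Phi$ does not vanish at $y=0$. Hence $w\in L^2(0,T;H^1_0(\R_+))$, and $k\nabla v$ has the limit profile $\nabla_*w$.

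\emph{Step 3: the limit equations.} Test \eqref{eq:v} with $\Phi_k$, where $\Phi\in C_c^\infty((0,T)\times(0,\infty);\mathbf C^2)$. By \eqref{eq:s}, the left-hand side is
\[
-\iint\theta v\cdot\big(D_t\Phi_k+(\dive U-v\cdot\nabla\log r)\Phi_k\big).
\]
This is $O(1/k)$, by \eqref{eq:layer} and because $\|D_t\Phi_k\|_{L^2L^2}\le Ck$. The term containing $g$ is $O(1/k)$ by \eqref{eq:bounds}. Since $s\to0$ uniformly and $\Omega^k$ shrinks to the origin,
\[
k\mathbf T-k(2\D v+s\Sigma_*)\to0\quad\text{in }L^2((0,T)\times\Omega^k).
\]
In view of \eqref{eq:gradPhi}, the limit is the second equation of \eqref{eq:wall}.

Next, test the first line of \eqref{eq:s} with $k\Phi_k$, where $\Phi\in C_c^\infty([0,T]\times[0,\infty))$:
\[
\Big[k\int s\,\Phi_k\Big]_0^T=k\iint s\big(\partial_t\Phi_k+(U+v)\cdot\nabla\Phi_k+\Phi_k\dive(U+v)\big)-(\dive v+v\cdot\nabla\log r)\Phi_k .
\]
By \eqref{eq:bounds} and \eqref{eq:layer}, the terms containing both $s$ and $v$ are $O(\|s\|_{L^\infty L^\infty})$, and the term with $\nabla\log r$ is $O(1/k)$. On $\Omega^k$ we have $U=y\,(b,c)+O(k^{-3/2})$ and $\dive U=c+o(1)$. The right-hand side therefore tends to
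\[
\iint\sigma\big(\partial_t\Phi-iby\Phi+c\,\partial_y(y\Phi)\big)-\Phi\dive_*w .
\]
Moreover $k\int s^0_k\Phi_k\to\int\sigma_0\Phi$ at $t=0$, by the Riemann--Lebesgue lemma. Thus $\sigma$ is the weak solution of \eqref{eq:wall} with datum $\sigma_0$. Using test functions which do not vanish at $t=T$, we infer that the whole sequence satisfies
\[
k\int s(T)\,\Phi_k\to\int_0^\infty\Phi\;\cU(T,0)\sigma_0\,\dd y .
\]

\emph{Step 4: conclusion.} Let $\Phi\in C_c^\infty((0,\infty))$. Since $\nabla\log r$ is bounded and $\|\Phi_k\|_1\to0$, an integration by parts gives
\[
\int\partial_1\log\rho_k(T)\,\Phi_k\to i\int_0^\infty\Phi\;\cU(T,0)\sigma_0\,\dd y .
\]
On $\Omega^k$ we have $\rho_k(T)\to r(T,0)$ uniformly, so the left-hand side is bounded in modulus by
\[
(2+o(1))\,r(T,0)^{-1/2}\|\nabla\sqrt{\rho_k(T)}\|_2\|\Phi\|_2 .
\]
Taking the supremum over $\Phi$ yields \eqref{eq:hfT}.
\end{proof}

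\section{The relative energy estimate}\label{sec:rel}

The dissipation of a weak solution controls only the symmetric gradient of the velocity, and only away from vacuum. The following lemma shows that the velocity nevertheless agrees with an $H^1$ field outside a set whose area is comparable to that of the region of low density. Here the dimension is essential. Fix a disc $Q\supset\overline\Omega$.

\begin{lemma}\label{lem:holes}
Let $M,m>0$. There are $C,\delta_0>0$ with the following property. Let $\sqrt\rho\in H^1(\Omega)$ and $\Lambda,\St\in L^2(\Omega)$ satisfy \eqref{eq:comp}, with $\St$ symmetric and $\|\nabla\sqrt\rho\|_2\le M$. Assume that $A=\{\sqrt\rho<2m\}$ has measure at most $\delta_0$. Then there are $\omega\subset Q$ and $\tilde v\in H^1(Q;\R^2)$ with
\[
|\omega|\le C|A|,\qquad\|\tilde v\|_{H^1(Q)}\le C\|\St\|_2,
\]
such that $\tilde v=0$ a.e.\ in $Q\setminus(\Omega\cup\omega)$, while $\sqrt\rho\,\tilde v=\Lambda$ and $\sqrt\rho\,\D\tilde v=\St$ a.e.\ in $\Omega\setminus(A\cup\omega)$.
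\end{lemma}

\begin{proof}
By the coarea formula there is $\lambda\in(m,2m)$ such that $F=\{\sqrt\rho>\lambda\}\subset\Omega$ satisfies
\[
\Per(F;\Omega)\le\frac1m\int_A|\nabla\sqrt\rho|\le\frac Mm|A|^{1/2}.
\]
Extend $\sqrt\rho$ to a function in $H^1(Q)$, and extend $j=\sqrt\rho\,\Lambda$ by zero. By \eqref{eq:comp}, $\D j$ belongs to $L^1(Q)$ and equals the symmetric part of $\mathbf 1_\Omega(\sqrt\rho\,\St+2\Lambda\otimes\nabla\sqrt\rho)$. Consider the truncated velocity
\[
v=\mathbf 1_F\,\frac{j}{\max(\sqrt\rho,\lambda)^2}.
\]

Fix a unit vector $\mathbf e$. On almost every line parallel to $\mathbf e$, the functions $j\cdot\mathbf e$ and $\sqrt\rho$ are absolutely continuous, and $\mathbf 1_F$ has finitely many jumps, located on the reduced boundary $\partial^*F$. On such a line $v\cdot\mathbf e$ is piecewise absolutely continuous, with derivative $\mathbf 1_F\,\mathbf e\cdot\St\mathbf e/\sqrt\rho$. It does not jump on $\partial\Omega$, where $j\cdot\mathbf e=0$. So it jumps only on $\Omega\cap\partial^*F$. By the definition of $GSBD$, and the description of $e(v)$ and $J_v$ by slices \cite{DM}, we get $v\in GSBD^2(Q)$ with
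\[
e(v)=\mathbf 1_F\,\St/\sqrt\rho,\qquad\mathcal H^1(J_v)\le\Per(F;\Omega).
\]

Theorem \ref{thm:CCS} provides $\omega$ and $\tilde v$ with $|\omega|\le C|A|$ and $\|\D\tilde v\|_2\le C\|\St\|_2$. By locality, $\D\tilde v=e(v)$ a.e.\ outside $\omega$. If $\delta_0$ is small, $\tilde v$ vanishes on at least half of $Q\setminus\Omega$, and the classical Korn inequality bounds its $H^1$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ws}]
Set
\[
\Lambda'=\Lambda-\sqrt\rho\,U,\qquad\St'=\St-\sqrt\rho\,\D U,\qquad\Sigma=2r\D U .
\]
Since $U$ is $C^1$ and vanishes on the boundary, \eqref{eq:comp} also holds for $(\Lambda',\St')$. For the same reason, after a cut-off near $\partial\Omega$, the field $U$ is an admissible test function in the momentum equation. We combine this identity with the energy inequality and with the continuity equation tested by $\frac12|U|^2-\Pi'(r)$. Using
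\[
\partial_tU+U\cdot\nabla U+\nabla\Pi'(r)=r^{-1}\dive\Sigma,\qquad\partial_tr+\dive(rU)=0,
\]
we obtain, as in \cite{FJN}, for a.e.\ $t$,
\begin{multline*}
H(t)+2\int_0^t\|\St'\|_2^2\le H(0)-\int_0^tI\\
-\int_0^t\!\!\int_\Omega\Lambda'\otimes\Lambda':\nabla U+(\gamma-1)\Pi(\rho|r)\dive U,
\end{multline*}
where
\[
I=\int_\Omega\frac{\sqrt\rho}{r}\big(\Sigma:\St'+\Lambda'\cdot\dive\Sigma\big)\,\dd x .
\]
The last double integral is bounded by $C\int_0^tH$. By Young's inequality and Gronwall's lemma, it suffices to prove that for a.e.\ $t$
\begin{equation}\label{eq:I}
|I|\le CH^{1/2}\big(\|\St'\|_2+\|\Lambda'\|_2\big).
\end{equation}

Let $A=\{\rho<\frac12\min r\}$ and $A'=\{\rho>2\max r\}$. We have $1+\rho\le C\,\Pi(\rho|r)$ on $A\cup A'$, and $(\rho-r)^2\le C\,\Pi(\rho|r)$ elsewhere. Let $\delta_0$ be given by Lemma \ref{lem:holes} with $4m^2=\frac12\min r$.

If $|A|>\delta_0$, then $H\ge1/C$. Hence $\int\rho\le C(1+H)\le CH$, and \eqref{eq:I} follows from the Cauchy--Schwarz inequality.

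If $|A|\le\delta_0$, apply Lemma \ref{lem:holes} to $(\Lambda',\St')$ and let $Z=A\cup A'\cup\omega$. Then
\[
|Z|+\int_{Z\cap\Omega}\rho\le CH .
\]
The part of $I$ over $Z\cap\Omega$ therefore obeys \eqref{eq:I}. Extend $\Sigma$ to a symmetric Lipschitz tensor with compact support in $Q$, and let $f=\dive(\Sigma\tilde v)$. Then $\int_Qf=0$, $\|f\|_2\le C\|\St'\|_2$, and $f=0$ a.e.\ in $Q\setminus(\Omega\cup Z)$. The remaining part of $I$ equals
\[
\int_{\Omega\setminus Z}\frac\rho rf=\int_{\Omega\setminus Z}\frac{\rho-r}{r}f-\int_Zf,
\]
and both terms are bounded by $CH^{1/2}\|\St'\|_2$. This proves \eqref{eq:I}.
\end{proof}

\section{Proof of the main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:inflation}]
Apply Proposition \ref{prop:background} with $\eps/2$ in place of $\eps$ and with $G=1+12/\eps^2$. Choose $\sigma_0\in C_c^\infty([0,\infty))$ such that
\[
\|\cU(T,0)\sigma_0\|_2>G\|\sigma_0\|_{H^1},\qquad\sqrt{r(0,0)}\,\|\sigma_0\|_{H^1}=\frac\eps3 .
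\]
Let $(\rho_k,u_k)$ be given by Proposition \ref{prop:hf}. We return to the original variables, which does not change the $L^2$ norms of gradients of $\sqrt\rho$, and we set $\tau=\ell^2T<\eps$. By \eqref{eq:hf0} and the uniform convergence of the data, for large $k$ the data of $(\rho_k,u_k)$ are at distance less than $\eps$ from $(z,V)$. By \eqref{eq:hfT},
\[
\liminf_{k\to\infty}\|\nabla\sqrt{\rho_k(\tau)}\|_2\ge\frac14\sqrt{r(0,0)}\,G\|\sigma_0\|_{H^1}=\frac{G\eps}{12}>\frac1\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\X_n$ be the set of data which admit an entropy weak solution on $[0,1/n)$ with $\|\nabla\sqrt{\rho(t)}\|_2\le n$ for a.e.\ $t$. Every datum admitting an entropy weak solution on some interval belongs to some $\X_n$. By Baire's theorem, it is enough to show that the closure of $\X_n$ has empty interior.

By Theorem \ref{thm:inflation}, every nonempty open subset of $\X$ contains the data of a classical solution $(r,U)$ on an interval $[0,\tau]$, with $\tau<1/n$ and $\|\nabla\sqrt{r(\tau)}\|_2>n$. Suppose that these data are the limit of a sequence in $\X_n$, and let $\rho_j$ be the densities of corresponding weak solutions. The initial relative energies tend to zero, since $H^1(\Omega)\subset L^{2\gamma}(\Omega)$.

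By Theorem \ref{thm:ws} with $M=n$, and the inequality $(\sqrt\rho-\sqrt r)^2\le C\,\Pi(\rho|r)$, we have $\sqrt{\rho_j(t)}\to\sqrt{r(t)}$ in $L^2(\Omega)$ for a.e.\ $t<\tau$. By lower semicontinuity, $\|\nabla\sqrt{r(t)}\|_2\le n$ for a.e.\ $t<\tau$. By continuity the same bound holds at $t=\tau$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} J. Bourgain, D. Li, \emph{Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces}, Invent. Math. {\bf 201} (2015), 97--157.
\bibitem{BD} D. Bresch, B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. {\bf 238} (2003), 211--223.
\bibitem{BDG} D. Bresch, B. Desjardins, D. G\'erard-Varet, \emph{On compressible Navier--Stokes equations with density dependent viscosities in bounded domains}, J. Math. Pures Appl. {\bf 87} (2007), 227--235.
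\bibitem{BNV} D. Bresch, P. Noble, J.-P. Vila, \emph{Relative entropy for compressible Navier--Stokes equations with density-dependent viscosities and applications}, C. R. Math. Acad. Sci. Paris {\bf 354} (2016), 45--49.
\bibitem{BVY} D. Bresch, A. Vasseur, C. Yu, \emph{Global existence of entropy-weak solutions to the compressible Navier--Stokes equations with non-linear density dependent viscosities}, J. Eur. Math. Soc. {\bf 24} (2022), 1791--1837.
\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. {\bf 383} (2022), 1179--1216.
\bibitem{CS} L. Chupin, R. Sart, \emph{Existence result for stationary compressible fluids and asymptotic behavior in thin films}, arXiv:0906.1509.
\bibitem{DM} G. Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. {\bf 15} (2013), 1943--1997.
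\bibitem{DHP} R. Denk, M. Hieber, J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. {\bf 257} (2007), 193--224.
\bibitem{ESS} L. Escauriaza, G. Seregin, V. \v{S}ver\'ak, \emph{Backward uniqueness for the heat operator in half-space}, Algebra i Analiz {\bf 15}, no. 1 (2003), 201--214.
\bibitem{FJN} E. Feireisl, B.J. Jin, A. Novotn\'y, \emph{Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system}, J. Math. Fluid Mech. {\bf 14} (2012), 717--730.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier--Stokes equations}, J. Math. Fluid Mech. {\bf 3} (2001), 358--392.
\bibitem{GJX} Z. Guo, Q. Jiu, Z. Xin, \emph{Spherically symmetric isentropic compressible flows with density-dependent viscosity coefficients}, SIAM J. Math. Anal. {\bf 39} (2008), 1402--1427.
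\bibitem{H} B. Haspot, \emph{From the highly compressible Navier--Stokes equations to fast diffusion and porous media equations, existence of global weak solution for the quasi-solutions}, J. Math. Fluid Mech. {\bf 18} (2016), 243--291.
\bibitem{KJ} J. Kurzweil, J. Jarn\'ik, \emph{Limit processes in ordinary differential equations}, Z. Angew. Math. Phys. {\bf 38} (1987), 241--256.
\bibitem{LV} I. Lacroix-Violet, A. Vasseur, \emph{Global weak solutions to the compressible quantum Navier--Stokes equation and its semi-classical limit}, J. Math. Pures Appl. {\bf 114} (2018), 191--210.
\bibitem{LLX} H.-L. Li, J. Li, Z. Xin, \emph{Vanishing of vacuum states and blow-up phenomena of the compressible Navier--Stokes equations}, Comm. Math. Phys. {\bf 281} (2008), 401--444.
\bibitem{LX} J. Li, Z. Xin, \emph{Global existence of weak solutions to the barotropic compressible Navier--Stokes flows with degenerate viscosities}, arXiv:1504.06826.
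\bibitem{L} P.-L. Lions, \emph{Mathematical topics in fluid mechanics. Vol. 2, Compressible models}, Oxford University Press, New York, 1998.
\bibitem{MV} A. Mellet, A. Vasseur, \emph{On the barotropic compressible Navier--Stokes equations}, Comm. Partial Differential Equations {\bf 32} (2007), 431--452.
\bibitem{S} V.A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. {\bf 83} (1965), 3--163.
\bibitem{T} A. Tani, \emph{On the first initial-boundary value problem of compressible viscous fluid motion}, Publ. Res. Inst. Math. Sci. {\bf 13} (1977), 193--253.
\bibitem{VY} A. Vasseur, C. Yu, \emph{Existence of global weak solutions for 3D degenerate compressible Navier--Stokes equations}, Invent. Math. {\bf 206} (2016), 935--974.
\bibitem{W} S. Wang, \emph{An ill-posedness problem for finite-energy weak solutions of the compressible Navier--Stokes equations under the no-slip boundary condition}, arXiv:2612.49583.
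\end{thebibliography}

\end{document}
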